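\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}

\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\sys}{sys}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hess}{Hess}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\eps}{\varepsilon}

\title{Least Area, Volume and Index of Minimal Equators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The Riemannian metrics on $S^n$ for which all equators are minimal were
classified by Ambrozio, Marques and Neves, and they all descend to $\RP^n$. We
prove that, for every such metric and every $n\geq3$, the projective hyperplanes
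are the only cycles of least area in the nonzero mod~$2$ homology class. This
computes the codimension-one systole of the whole family. We deduce a sharp
inequality: within the family and at fixed volume, the systole is smallest
exactly for the metrics of constant curvature. Finally, we show that two features
of dimension three are lost in every higher dimension. For $n\geq4$ an equator can
have arbitrarily large Morse index, and the metric need not maximize the
normalized systole in its conformal class. The proofs decompose area and its
second variation along great circles, with an explicit positive weight.
\end{abstract}

\section{Introduction}

By a theorem of Beltrami, a metric on the two-sphere whose geodesics are the
great circles has constant curvature. The analogous condition on hypersurfaces is
much more flexible. Bekkar \cite{Bekkar} and Hangan \cite{Hangan} described the
metrics on domains of $\R^n$ for which all hyperplanes are minimal. Ambrozio,
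Marques and Neves \cite{AMN} then showed that the metrics on $S^n$ with minimal
equators correspond bijectively to the algebraic curvature tensors on $\R^{n+1}$
with positive sectional curvature. They form an open cone of dimension
$n(n+1)^2(n+2)/12$, which contains the Berger metrics and all left-invariant
metrics on $S^3$. These are the basic explicit examples of metrics with a Zoll
family of minimal hypersurfaces.

The classification says little about the equators beyond the vanishing of their
mean curvature. Ambrozio's survey \cite{Ambrozio} poses the problem of
understanding the geometry of these metrics and of their equators. We address its
variational side. Do the equators, viewed as hyperplanes of $\RP^n$, minimize
area in their homology class? How does their area compare with the volume? What
is their Morse index in the sphere?

For the round metric, hyperplanes minimize area by the classical Crofton formula;
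see \cite{Le}. Gil-Medrano \cite{GilMedrano} studied least-area projective planes
for the Berger metrics on $\RP^3$, and raised the corresponding problem in higher
dimensions in \cite{MorganPansu}. The homological systoles of Berger projective
spaces are the subject of recent work of Wheeler \cite{Wheeler}. The Berger
metrics form a single curve in the cone above, and exist only in odd dimensions.

More is known when $n=3$, where minimal spheres can be classified. Every equator
then has index one and nullity three \cite[Proposition 5.1]{AMN2}. Ambrozio and
Montezuma \cite{AM} considered the least area of an embedded projective plane in
$\RP^3$, normalized by volume. They proved that each homogeneous metric maximizes
this quantity in its conformal class. They also observed that, along the Berger
family, it is unbounded and has a local minimum at the round metric. Wang
\cite{Wang} relates Zoll families on $\RP^3$ to the widths defined by projective
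planes, and proves a weighted integral-geometric formula for them. These results
compare projective planes with one another. We know of no earlier result on
homological minimization for a general metric with minimal equators, even for
$n=3$.

Our main result, Theorem~\ref{thm:main}, answers the first question for all these
metrics and in all dimensions. Every cycle in the nonzero mod~$2$ class has area
at least that of a hyperplane, and only hyperplanes give equality. \'Alvarez Paiva
and Berck \cite{APB} showed that hyperplanes are extremal for an area integrand
exactly when it satisfies a Crofton formula on the space of lines. The measure in
such a formula may change sign, and then it gives no lower bound. We compute the
measure for the metrics with minimal equators and find that it is always
positive: its density is a negative power of the sectional curvature of the
associated tensor. A parity count on each line finishes the proof.

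The same density answers the other two questions. Together with the sharp X-ray
inequality of Drouot \cite{Drouot} and Flock \cite{Flock}, it shows that the round
metric is the unique minimizer of the normalized systole in the family
(Theorem~\ref{thm:volume}). By letting the density concentrate on special lines,
we show that conformal maximality holds throughout the family only for $n=3$
(Theorem~\ref{thm:conformal}), and that the index of the equators is unbounded
for every $n\geq4$ (Theorem~\ref{thm:index}).

Section~\ref{sec:setup} fixes notation and introduces a family of examples.
Section~\ref{sec:lemma} contains the Crofton formula and the parity count, and
Section~\ref{sec:main} derives the least-area property. Volume is treated in
Section~\ref{sec:volume} and the index in Section~\ref{sec:index}.

\section{The metrics with minimal equators}\label{sec:setup}

Throughout, $n\geq3$ and $g_0$ is the round metric of curvature one on $S^n$ or
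$\RP^n$. Its area and volume elements are $dA_0$ and $dV_0$, and we put
\[
a_n=\area_{g_0}(\RP^{n-1}),\qquad b_n=\vol_{g_0}(\RP^n).
\]
Points are represented by unit vectors $x\in\R^{n+1}$, and tangent vectors at $x$
by vectors $y\perp x$. Let $G$ be the Grassmannian of two-planes in $\R^{n+1}$. We
also regard $P\in G$ as a great circle of $S^n$ or as a line of $\RP^n$, and we
write $P_{x,y}$ for the plane spanned by $x$ and $y$. The symbols $dx$, $dy$ and
$dP$ denote the invariant \emph{probability} measures on $\RP^n$, on a unit
sphere, and on a Grassmannian.

Let $R$ be an algebraic curvature tensor on $\R^{n+1}$ whose sectional curvature
$K:G\to\R$ is positive. Define
\[
k_x(y,y')=R(x,y,x,y'),\qquad D(x)=\det k_x ,
\]
where $y,y'\perp x$ and the determinant is taken with respect to $g_0$. For unit
$y\perp x$ we have
\begin{equation}\label{eq:killing}
k_x(y,y)=K(P_{x,y}),
\end{equation}
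so this quantity is constant along each great circle. We shall use the
classification theorem of \cite{AMN}, in the form given in
\cite[Section 2.3]{Ambrozio}: \emph{all equators of $S^n$ are minimal for a metric
$g$ if and only if}
\begin{equation}\label{eq:metric}
g=g_R:=D^{-2/(n-1)}\,k
\end{equation}
\emph{for some $R$ with $K>0$.} The metric $g_R$ is invariant under the antipodal
map. We use the same symbol, and the same name, for the induced metric on $\RP^n$.

From \eqref{eq:metric},
\begin{equation}\label{eq:dV}
dV_g=D^{-\frac{n+1}{2(n-1)}}\,dV_0 .
\end{equation}
If $S$ is a hypersurface with $g_0$-unit normal $\nu$, then
$\det(k|_{TS})=D\,k^{-1}(\nu,\nu)$. Hence
\begin{equation}\label{eq:dA}
dA_g=\frac{\sqrt{\det(k|_{TS})}}{D}\,dA_0
=\sqrt{\frac{k^{-1}(\nu,\nu)}{D}}\;dA_0 .
\end{equation}

Let $\mathcal C$ be the set of rectifiable $(n-1)$-cycles mod~$2$ that represent
the nonzero class of $H_{n-1}(\RP^n;\mathbb Z_2)$. We identify such a cycle with a
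rectifiable Borel set $S$ of finite area, up to $\mathcal H^{n-1}$-null sets. If
$H$ is a fixed hyperplane, the elements of $\mathcal C$ are the symmetric
differences
\begin{equation}\label{eq:cycles}
S=H\,\triangle\,\partial^*\Omega ,
\end{equation}
where $\Omega\subset\RP^n$ has finite perimeter and $\partial^*\Omega$ is its
reduced boundary. In particular, $\mathcal C$ contains every closed embedded
hypersurface homologous to $H$, whatever its topology. For any metric $g$ on
$\RP^n$, the \emph{systole} and the \emph{normalized systole} are
\[
\sys(g)=\inf_{S\in\mathcal C}\area_g(S),\qquad
\sigma(g)=\frac{\sys(g)/a_n}{\bigl(\vol(g)/b_n\bigr)^{(n-1)/n}} .
\]
The second is invariant under scaling and under diffeomorphisms.

All our examples come from one family. For $2\leq 2m\leq n+1$, write
$x=(z,t)\in\C^m\oplus\R^{n+1-2m}$ and let
$\omega=\sum_{j=1}^m dx_{2j-1}\wedge dx_{2j}$. For $0<\eps\leq1$ and orthonormal
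$x,y$, set
\begin{equation}\label{eq:family}
K(P_{x,y})=1-(1-\eps)\,\omega(x,y)^2\ \geq\ \eps .
\end{equation}
This is the restriction to $G$ of a quadratic form on $\Lambda^2\R^{n+1}$.
Removing the totally skew-symmetric part of that form gives an algebraic
curvature tensor with sectional curvature $K$. Let $g_{m,\eps}$ be the associated
metric. With $\xi=(iz,0)$, and identifying vectors and covectors by $g_0$,
\begin{equation}\label{eq:family-k}
k=g_0-(1-\eps)\,\xi\otimes\xi,\qquad
D=|t|^2+\eps|z|^2,\qquad
k^{-1}=g_0+\frac{1-\eps}{D}\,\xi\otimes\xi .
\end{equation}
When $2m=n+1$ this is a multiple of a Berger metric. In estimates, $c$ and $C$
denote positive constants independent of $\eps$.

\section{The Crofton lemma}\label{sec:lemma}

We begin with an identity for averages over a sphere.

\begin{lemma}\label{lem:gauss}
Let $k$ be a positive definite quadratic form on $\R^d$, identified with its
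matrix. If $\psi$ is continuous and positively homogeneous of degree $j\geq0$,
then
\[
\int_{S^{d-1}}\psi(y)\,k(y,y)^{-(d+j)/2}\,dy
=(\det k)^{-1/2}\int_{S^{d-1}}\psi(k^{-1/2}y)\,dy .
\]
\end{lemma}

\begin{proof}
Consider the Lebesgue integral of $\psi(y)e^{-k(y,y)}$ over $\R^d$. In polar
coordinates it equals the left-hand side times a constant depending only on $d$
and $j$. If we first substitute $k^{-1/2}y$ for $y$ and then use polar
coordinates, we get the right-hand side times the same constant.
\end{proof}

\begin{lemma}[Crofton lemma]\label{lem:crofton}
Let $g=g_R$. For every $(n-1)$-rectifiable Borel set $S\subset\RP^n$ and every
Borel function $f\geq0$,
\begin{equation}\label{eq:crofton}
\int_S f\,dA_g
=a_n\int_G\Bigl(\sum_{x\in S\cap P}f(x)\Bigr)K(P)^{-\frac{n+1}{2}}\,dP .
\end{equation}
\end{lemma}

\begin{proof}
Let $U$ be the unit tangent bundle of $(\RP^n,g_0)$ and $\varphi_s$ its geodesic
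flow. The orbits have period $\pi$ and are the oriented lines. The Liouville
measure $dV_0\,dy$ is invariant under the flow and projects to a multiple of $dP$.

Suppose first that $S$ is contained in a $C^1$ hypersurface, and consider
\[
\Phi:U|_S\times[0,\pi)\longrightarrow U,\qquad \Phi(x,y,s)=\varphi_s(x,y).
\]
At $s=0$, the Jacobian of $\Phi$ with respect to $dA_0\,dy\,ds$ and $dV_0\,dy$ is
$|\langle y,\nu\rangle|$. By invariance it has this value for all $s$. The
preimages of a unit vector tangent to $P$ correspond bijectively to the points of
$S\cap P$. By the area formula and \eqref{eq:killing}, the right-hand side of
\eqref{eq:crofton} is therefore a dimensional constant times
\[
\int_S f(x)\int_{S^{n-1}}|\langle y,\nu\rangle|\,
k_x(y,y)^{-\frac{n+1}{2}}\,dy\;dA_0(x).
\]
Apply Lemma~\ref{lem:gauss} with $d=n$, $j=1$ and
$\psi(y)=|\langle y,\nu\rangle|$. The inner integral is a dimensional constant
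times
\[
D^{-1/2}\,|k^{-1/2}\nu|=\sqrt{k^{-1}(\nu,\nu)/D}.
\]
In view of \eqref{eq:dA}, the two sides of \eqref{eq:crofton} agree up to a factor
depending only on $n$. Taking $K=1$, $f=1$ and $S$ a hyperplane shows that the
factor is one.

A general rectifiable set is a disjoint union of countably many sets of this kind
and of a set $Z$ with $\mathcal H^{n-1}(Z)=0$. The set $U|_Z\times[0,\pi)$ is
$\mathcal H^{2n-1}$-null, and so is its image under the Lipschitz map $\Phi$.
Hence almost every line misses $Z$, and \eqref{eq:crofton} follows by summation.
\end{proof}

The next statement does not involve $R$. It is the usual complement to the
Crofton formula, and we include a proof that requires no regularity.

\begin{lemma}\label{lem:parity}
Let $S\in\mathcal C$. Then almost every line meets $S$ in an odd number of points.
If almost every line meets $S$ exactly once, then $S$ is a hyperplane up to an
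$\mathcal H^{n-1}$-null set.
\end{lemma}

\begin{proof}
Write $S$ as in \eqref{eq:cycles}. The preimage of $\Omega$ in $U$ has finite
perimeter, and its reduced boundary is $U|_{\partial^*\Omega}$ up to a null set.
The orbits of the geodesic flow are the fibres of a smooth circle bundle. In
local trivializations of this bundle we apply the theorem on one-dimensional
sections of $BV$ functions \cite[Theorem 3.108]{AFP}. It shows that, for almost
every $P$, the set $\Omega\cap P$ is essentially a finite union of arcs, whose
endpoints are the points of $\partial^*\Omega\cap P$. Their number is even because
$P$ is a circle. Almost every line meets $H$ once and misses a given null set, so
$\#(S\cap P)$ is odd.

Now assume that $\#(S\cap P)=1$ almost everywhere. Let $\mu$ be the round area
measure on $S$. For $\mu$-almost every $x$, let $H_x$ be the hyperplane tangent to
$S$ at $x$. The map that sends two distinct points $x,x'\in S$ to the line through
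them goes between spaces of the same dimension $2(n-1)$. A vector in the kernel of
its differential consists of two vectors tangent to that line. Hence its Jacobian
is positive whenever $x'\notin H_x$ and $x\notin H_{x'}$. Its image is null by
assumption. The area formula gives
\begin{equation}\label{eq:pairs}
x'\in H_x\quad\text{or}\quad x\in H_{x'}
\qquad\text{for $\mu\times\mu$-almost every }(x,x').
\end{equation}

At most countably many hyperplanes $H_1,H_2,\ldots$ have positive $\mu$-measure.
Let $S_0$ be the part of $S$ outside their union. Every hyperplane meets $S_0$ in
a $\mu$-null set, so \eqref{eq:pairs} and Fubini's theorem give $\mu(S_0)^2=0$.
Moreover, $H_x=H_i$ for almost every $x\in S\cap H_i$. If there were two distinct
hyperplanes $H_i$ and $H_j$, almost every pair in
$(S\cap H_i)\times(S\cap H_j)$ would violate \eqref{eq:pairs}. Thus $S$ lies
essentially in a single hyperplane. By Lemma~\ref{lem:crofton} for the round
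metric, $\mu(S)=a_n$, so $S$ has full measure in that hyperplane.
\end{proof}

\section{Minimality and least area}\label{sec:main}

We can now identify all homologically area-minimizing hypersurfaces.

\begin{theorem}\label{thm:main}
Let $g=g_R$ be a metric with minimal equators on $\RP^n$. Every
$S\in\mathcal C$ satisfies
\[
\area_g(S)\ \geq\ a_n\int_G K(P)^{-\frac{n+1}{2}}\,dP ,
\]
with equality if and only if $S$ is a hyperplane. In particular,
\begin{equation}\label{eq:systole}
\sys(g)=a_n\int_G K^{-\frac{n+1}{2}}\,dP .
\end{equation}
\end{theorem}

\begin{proof}
Lemma~\ref{lem:crofton} with $f=1$ gives
\[
\area_g(S)-a_n\int_GK^{-\frac{n+1}{2}}\,dP
=a_n\int_G\bigl(\#(S\cap P)-1\bigr)\,K(P)^{-\frac{n+1}{2}}\,dP .
\]
By Lemma~\ref{lem:parity} the integrand is nonnegative almost everywhere. Since
the weight is positive, the integral vanishes exactly when almost every line
meets $S$ once. This holds for hyperplanes and, by the same lemma, for no other
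element of $\mathcal C$.
\end{proof}

\begin{corollary}
For a Riemannian metric $g$ on $\RP^n$, each of the following properties implies
the other two:
\begin{enumerate}
\item every hyperplane is a minimal hypersurface;
\item there is a smooth positive function $w$ on $G$ such that
$\area_g(S)=\int_G\#(S\cap P)\,w(P)\,dP$ for every rectifiable Borel set $S$;
\item every hyperplane has least area in its mod~$2$ homology class.
\end{enumerate}
\end{corollary}

\begin{proof}
The classification theorem and Lemma~\ref{lem:crofton} show that the first
property implies the second. The second implies the third by
Lemma~\ref{lem:parity}. The third implies the first because a smooth minimizer is
a critical point of area.
\end{proof}

\begin{remark}
The hyperplanes containing a fixed subspace of codimension two foliate its
complement by minimal leaves, and so give a calibration there. This does not
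prove Theorem~\ref{thm:main}, because a competitor may cross that subspace and
need not be orientable. Counting intersections with lines avoids both
difficulties.
\end{remark}

\section{Systole and volume}\label{sec:volume}

For a function $f$ on $\RP^n$, let $Xf(P)$ be its round average over the line $P$.
We use the sharp endpoint inequality for this transform. It is due to Drouot
\cite{Drouot} in Euclidean space; the projective form and the equality cases are
in \cite[Theorem 2]{Flock}. With respect to the probability measures $dx$ and
$dP$,
\begin{equation}\label{eq:xray}
\|Xf\|_{L^{n+1}(G)}\leq\|f\|_{L^{(n+1)/2}(\RP^n)} ,
\end{equation}
and a nonzero $f\geq0$ gives equality if and only if $f(x)=|Lx|^{-2}$ for some
$L\in GL(n+1,\R)$.

\begin{theorem}\label{thm:volume}
Every metric $g$ with minimal equators on $\RP^n$ satisfies $\sigma(g)\geq1$, that
is,
\[
\left(\frac{\sys(g)}{a_n}\right)^{n}\geq\left(\frac{\vol(g)}{b_n}\right)^{n-1}.
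\]
Equality holds if and only if $g$ has constant sectional curvature. Every number
in $[1,\infty)$ is the normalized systole of such a metric.
\end{theorem}

\begin{proof}
Let $g=g_R$, and put
\[
A=\frac{\sys(g)}{a_n},\qquad V=\frac{\vol(g)}{b_n},\qquad f=D^{-1/(n-1)}.
\]
By \eqref{eq:dV},
\[
V=\int f^{\frac{n+1}{2}}\,dx=\int f\,D^{-1/2}\,dx .
\]
Lemma~\ref{lem:gauss} with $d=n$ and $\psi=1$ gives
\[
D(x)^{-1/2}=\int_{S^{n-1}}K(P_{x,y})^{-n/2}\,dy .
\]
There is only one invariant probability measure on the pairs $(x,P)$ with
$x\in P$, so we may integrate first along each line. Using H\"older's inequality,
\eqref{eq:xray} and \eqref{eq:systole}, we obtain
\begin{equation}\label{eq:chain}
V=\int_G Xf\cdot K^{-n/2}\,dP
\leq\|Xf\|_{L^{n+1}}\Bigl(\int_GK^{-\frac{n+1}{2}}\,dP\Bigr)^{\frac{n}{n+1}}
\leq V^{\frac{2}{n+1}}A^{\frac{n}{n+1}} .
\end{equation}
This says that $V^{n-1}\leq A^n$.

Suppose that equality holds. The second inequality in \eqref{eq:chain} forces
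$f(x)=|Lx|^{-2}$, and the first forces $K^{-1/2}$ to be proportional to $Xf$. By
Lemma~\ref{lem:gauss} with $d=2$ and $\psi=1$,
\[
Xf(P_{x,y})=|Lx\wedge Ly|^{-1}
\]
for orthonormal $x,y$. Therefore $k_x(y,y)=\lambda|Lx\wedge Ly|^2$ for a constant
$\lambda>0$. Since $D^{-2/(n-1)}=f^2$, formula \eqref{eq:metric} becomes
\[
g_x(y,y)=\lambda\,\frac{|Lx\wedge Ly|^2}{|Lx|^4}.
\]
This is $\lambda$ times the pullback of $g_0$ by the projective transformation
defined by $L$, so $g$ has constant curvature. Conversely, a metric of constant
curvature on $\RP^n$ is homothetic to $g_0$, and $\sigma(g_0)=1$.

The tensors with $K>0$ form a convex set, on which $\sigma(g_R)$ is continuous by
\eqref{eq:dV} and \eqref{eq:systole}. It remains to see that $\sigma$ is
unbounded. Take $g=g_{m,\eps}$ with $m=\lfloor(n+1)/2\rfloor$ and $\eps\leq1/2$.
We compute the systole on the hyperplane $\{x_{n+1}=0\}$, using \eqref{eq:dA} and
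\eqref{eq:family-k}.

If $n$ is odd, then $D=\eps$ and $\langle\xi,\nu\rangle=\pm x_n$. Hence
$dA_g\geq c\,\eps^{-1}|x_n|\,dA_0$, and
\[
A\geq c\,\eps^{-1},\qquad V=\eps^{-\frac{n+1}{2(n-1)}},\qquad
\sigma(g)\geq c\,\eps^{-\frac{n-1}{2n}} .
\]
If $n$ is even, then $t=x_{n+1}$. On the hyperplane we have $D=\eps$ and
$\langle\xi,\nu\rangle=0$, so $A=\eps^{-1/2}$. Also
\[
V\leq C\int_\R(\eps+t^2)^{-\frac{n+1}{2(n-1)}}\,dt\leq C\eps^{-\frac1{n-1}},
\qquad\text{so}\qquad
\sigma(g)\geq c\,\eps^{\frac1n-\frac12} .
\]
In both cases $\sigma(g)\to\infty$ as $\eps\to0$.
\end{proof}

We turn to upper bounds in a conformal class. For homogeneous metrics and
embedded projective planes, the first part of the next theorem is the result of
\cite{AM}, and we follow the averaging argument used there. The identity
\eqref{eq:equidistribution} below should be compared with Wang's formula for Zoll
families \cite{Wang}. The second part shows that the result does not extend to
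any higher dimension.

\begin{theorem}\label{thm:conformal}
\leavevmode
\begin{enumerate}
\item Let $n=3$ and let $g$ have minimal equators. Then
$\sigma(\phi^2g)\leq\sigma(g)$ for every smooth positive function $\phi$, with
equality only if $\phi$ is constant.
\item For every $n\geq4$ there are a metric $g$ with minimal equators on $\RP^n$
and a smooth function $\chi$ such that
$\sigma\bigl((1+s\chi)^{2/(n-1)}g\bigr)>\sigma(g)$ for all small $s>0$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $n=3$ and $g=g_R$. Regard $R$ as a bilinear form on $\Lambda^2\R^4$ and put
$R^*(\alpha,\beta)=R(*\alpha,*\beta)$. This is a curvature tensor with sectional
curvature $K(P^\perp)>0$. Denote its associated objects by $k^*$, $D^*$ and $g^*$.
For an orthonormal basis $x,v,e,e'$ we have
\[
*(v\wedge e)=\pm\,x\wedge e',\qquad *(v\wedge e')=\pm\,x\wedge e .
\]
Hence $k_x$ and $k^*_v$ have the same determinant $\Delta(x,v)$ on the span of $e$
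and $e'$. Write $H_v$ for the hyperplane orthogonal to $v$. By \eqref{eq:dV} and
\eqref{eq:dA},
\[
dV_g=\frac{dV_0}{D},\qquad dV_{g^*}=\frac{dV_0}{D^*},\qquad
dA_g=\frac{\sqrt\Delta}{D}\,dA_0\ \text{ on }H_v,\qquad
dA_{g^*}=\frac{\sqrt\Delta}{D^*}\,dA_0\ \text{ on }H_x .
\]
The round measure on orthogonal pairs $(x,v)$ is symmetric, and every $H_x$ has
$g^*$-area $\sys(g^*)$. Exchanging the order of integration gives, for every
continuous $h$,
\begin{equation}\label{eq:equidistribution}
\int_{\RP^3}\Bigl(\int_{H_v}h\,dA_g\Bigr)dV_{g^*}(v)
=\sys(g^*)\int_{\RP^3}h\,dV_g .
\end{equation}
With $h=1$ this reads $\sys(g)\vol(g^*)=\sys(g^*)\vol(g)$. With $h=\phi^2$ it
therefore yields
\[
\sys(\phi^2g)\leq\min_v\int_{H_v}\phi^2\,dA_g
\leq\frac{\sys(g)}{\vol(g)}\int\phi^2\,dV_g
\leq\sys(g)\left(\frac{\vol(\phi^2g)}{\vol(g)}\right)^{2/3}.
\]
The last step is H\"older's inequality, which is strict unless $\phi$ is constant.
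This proves the first part.

Now let $n\geq4$ and $g=g_{1,\eps}$, so that $x=(z,t)\in\C\oplus\R^{n-1}$. Since
$D\leq1$, we have $\vol(g)\geq b_n$. On the hyperplane $\{x_{n+1}=0\}$,
\[
dA_g=D^{-1/2}\,dA_0\leq|t|^{-1}\,dA_0 .
\]
There $t$ ranges over a space of dimension $n-2\geq2$, so $|t|^{-1}$ is
integrable. Thus $\sys(g)\leq C$.

Choose a smooth function $\chi:\RP^n\to[0,1]$ that equals $1$ on
$\{|t|\leq\sqrt\eps\}$ and vanishes outside $\{|t|\leq2\sqrt\eps\}$. As
$D\geq\eps$,
\begin{equation}\label{eq:tube}
\int\chi\,dV_g\leq C\,\eps^{\frac{n-1}{2}-\frac{n+1}{2(n-1)}} .
\end{equation}
Let $G_\eps\subset G$ consist of the graphs of the real linear maps
$B:\C\to\R^{n-1}$ of operator norm at most $\sqrt\eps$. This set has measure at
least $c\,\eps^{n-1}$, and $\chi=1$ on each of its lines. For an orthonormal basis
$x,y$ of such a graph,
\[
\omega(x,y)^2=\det(I+B^TB)^{-1}\geq1-2\eps ,
\]
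so $K\leq3\eps$ on $G_\eps$ by \eqref{eq:family}. Consequently
\begin{equation}\label{eq:beta}
\beta:=a_n\int_{G_\eps}K^{-\frac{n+1}{2}}\,dP\geq c\,\eps^{\frac{n-3}{2}} .
\end{equation}
The exponent in \eqref{eq:tube} exceeds the one in \eqref{eq:beta} by
$\frac{n-3}{2(n-1)}>0$. We may therefore fix $\eps$ so small that
\begin{equation}\label{eq:gain}
\frac{\beta}{\sys(g)}>\frac{1}{\vol(g)}\int\chi\,dV_g .
\end{equation}

Put $g^s=(1+s\chi)^{2/(n-1)}g$ for $s>0$. Its area element is $(1+s\chi)\,dA_g$.
Almost every line meets a given $S\in\mathcal C$, so Lemma~\ref{lem:crofton} with
$f=1+s\chi$ gives
\[
\sys(g^s)\geq\sys(g)+s\beta .
\]
On the other hand,
\[
\vol(g^s)=\vol(g)+\frac{n}{n-1}\,s\int\chi\,dV_g+O(s^2).
\]
By \eqref{eq:gain}, $\sigma(g^s)>\sigma(g)$ for all small $s>0$.
\end{proof}

\section{The index of the equators when \texorpdfstring{$n\geq4$}{n at least 4}}
\label{sec:index}

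In this section we work on the sphere. Let $\Sigma$ be an equator, with pole $e$.
For $u\in C^\infty(\Sigma)$, let $Q(u)$ be the second derivative at $s=0$ of the
$g$-area of
\[
\Sigma_s=\{\cos(su(x))\,x+\sin(su(x))\,e\ :\ x\in\Sigma\}.
\]
The $g$-normal speed of this variation is $u$ times a fixed positive function.
Hence the index and nullity of $\Sigma$ are those of $Q$. Let $G_\Sigma$ be the
Grassmannian of great circles in $\Sigma$. Gradients and traces without a
subscript refer to $g_0$.

\begin{lemma}\label{lem:second}
Let $g=g_R$ and $T=(\det k|_{T\Sigma})^{-1/2}(k|_{T\Sigma})^{-1}$. Then
\begin{equation}\label{eq:Q}
Q(u)=\int_\Sigma\bigl(T(\nabla u,\nabla u)-(\tr T)\,u^2\bigr)\,dA_0
=\frac{(n-1)a_n}{\pi}\int_{G_\Sigma}K(P)^{-\frac{n+1}{2}}
\int_P(u'^2-u^2)\,d\theta\;dP ,
\end{equation}
where $\theta$ is round arclength and $u'=du/d\theta$. Even and odd functions are
$Q$-orthogonal. On odd functions $Q\geq0$, with equality exactly for linear
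functions.
\end{lemma}

\begin{proof}
Let $S$ be any hypersurface, with round unit normal $\nu$ and round second
fundamental form $\II=\nabla\nu$. Write it locally as $\{h=0\}$, with
$\nabla h=\nu$ along $S$. Its mean curvature for $g$ is
\[
|dh|_g^{-1}\tr_{g|_{TS}}\Hess_gh .
\]
At a point $p\in S$, the difference $\Hess_gh-\Hess_{g_0}h$ depends only on
$dh(p)$. The equator tangent to $S$ at $p$ is the zero set of a linear function
which has the same differential as $h$ at $p$, and whose round Hessian vanishes at
$p$. That equator is minimal for $g$. Subtracting the two formulas, we find that
$S$ has mean curvature $|dh|_g^{-1}\tr_{g|_{TS}}\II$.

A variation with round normal speed $\psi$ has $g$-normal speed $\psi/|dh|_g$.
Moreover,
\[
|dh|_g^2=D^{\frac{2}{n-1}-2}\cdot D\det(k|_{TS}),\qquad
\tr_{g|_{TS}}\II=D^{\frac{2}{n-1}}\tr_{k|_{TS}}\II .
\]
Combining these with \eqref{eq:dA}, the powers of $D$ cancel and the first
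variation of $g$-area is
\[
\int_S\psi\,\frac{\tr_{k|_{TS}}\II}{\sqrt{\det(k|_{TS})}}\,dA_0 .
\]
For $S=\Sigma_s$ we have $\II=-s(\nabla^2u+u\,g_0)+O(s^2)$. Differentiating at
$s=0$ gives
\[
Q(u)=-\int_\Sigma u\,\bigl\langle T,\nabla^2u+u\,g_0\bigr\rangle\,dA_0 .
\]

Lemma~\ref{lem:gauss}, with $d=n-1$ and $j=2$, shows that
\begin{equation}\label{eq:T}
T_x=(n-1)\int_{S^{n-2}}y\otimes y\;K(P_{x,y})^{-\frac{n+1}{2}}\,dy ,
\end{equation}
where $y$ runs over the unit vectors of $T_x\Sigma$. Insert this in the last
formula and integrate first along each great circle $P$. The weight is constant on
$P$, and $\nabla^2u(y,y)=u''$. Since $\Sigma$ has round area $2a_n$, an
integration by parts on $P$ gives the second expression in \eqref{eq:Q}. Applying
\eqref{eq:T} to that expression gives the first.

The antipodal map preserves $Q$, which proves the orthogonality. An odd function
has mean zero on every great circle, so $Q(u)\geq0$ by Wirtinger's inequality.
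Equality means that $u''+u=0$ on every great circle. Equivalently
$\nabla^2u+u\,g_0=0$, that is, $u$ is linear.
\end{proof}

Normal variations of a hyperplane in $\RP^n$ correspond to odd functions $u$. Thus
every hyperplane has nullity exactly $n$. On the sphere, the even functions behave
very differently.

\begin{theorem}\label{thm:index}
Let $n\geq4$. For every $N$ there is a metric with minimal equators on $S^n$ that
has an equator of Morse index at least $N$. If $n$ is odd, one can take a Berger
metric, and then all equators have index at least $N$. There is also a metric with
minimal equators on $S^n$ that has an equator of nullity greater than $n$.
\end{theorem}

\begin{proof}
Take $g=g_{m,\eps}$ with $m=\lfloor(n+1)/2\rfloor$, and let
$\Sigma=\{x_{n+1}=0\}$. Put $l=\lfloor n/2\rfloor\geq2$. We write the points of
$\Sigma$ as $(\zeta,\tau)$ with $\zeta\in\C^l$, where $\tau=x_n$ if $n$ is odd and
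$\tau=0$ if $n$ is even. The restriction of $\omega$ to $\{x_{n+1}=0\}$ is the
K\"ahler form of $\C^l$. With $\eta=(i\zeta,0)$ and
$\delta=\eps+(1-\eps)\tau^2$, the computation in \eqref{eq:family-k} gives
\[
T=\delta^{-1/2}\Bigl(g_0+\frac{1-\eps}{\delta}\,\eta\otimes\eta\Bigr),\qquad
\tr T=(n-2)\,\delta^{-1/2}+\delta^{-3/2}.
\]
If $u$ is invariant under $\zeta\mapsto e^{i\theta}\zeta$, then
$\langle\nabla u,\eta\rangle=0$. For such $u$, Lemma~\ref{lem:second} gives
\begin{equation}\label{eq:Q-invariant}
Q(u)=\int_\Sigma\delta^{-1/2}\bigl(|\nabla u|^2-(n-2)u^2\bigr)\,dA_0
-\int_\Sigma\delta^{-3/2}u^2\,dA_0 .
\end{equation}

Let $W$ be the space of polynomials of degree less than $N$ in $|\zeta_1|^2$, with
a fixed norm. Its elements are even and invariant. Since $l\geq2$, the function
$|\zeta_1|^2$ takes all values in $[0,1]$ on $\Sigma\cap\{\tau=0\}$. Hence $W$ has
dimension $N$, and restriction to $\Sigma\cap\{\tau=0\}$ is injective on $W$.

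For $u\in W$, the first integral in \eqref{eq:Q-invariant} is at most
$C\eps^{-1/2}\|u\|^2$. If $n$ is even, then $\delta=\eps$ and the second integral
is at least $c\,\eps^{-3/2}\|u\|^2$. If $n$ is odd, then $\delta\leq2\eps$ on the
band $\{|\tau|\leq\sqrt\eps\}$. As $\eps\to0$, the quadratic forms
\[
u\longmapsto\frac{1}{2\sqrt\eps}\int_{\{|\tau|\leq\sqrt\eps\}}u^2\,dA_0
\]
converge on $W$ to the integral of $u^2$ over $\Sigma\cap\{\tau=0\}$, which is
positive definite. So the second integral is at least $c\,\eps^{-1}\|u\|^2$ for
small $\eps$. In both cases
\[
Q(u)\leq\bigl(C\eps^{-1/2}-c\,\eps^{-1}\bigr)\|u\|^2 ,
\]
and $Q$ is negative definite on $W$ once $\eps$ is small. When $n$ is odd, the
unitary group $U(m)$ acts by isometries and permutes the equators transitively,
so they all have the same index.

Finally, consider the second eigenvalue of $Q$ on even functions, with respect to
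the round $L^2$ norm. By the min-max principle it depends continuously on
$\eps\in(0,1]$. At $\eps=1$ it equals $2n-(n-1)>0$. By the case $N=2$ it is
negative for small $\eps$. It therefore vanishes for some $\eps$, and we obtain a
nonzero even Jacobi field. The linear functions supply $n$ more.
\end{proof}

\begin{remark}
For even $n$, the Jacobi operator of $\Sigma$ acts on invariant functions as a
multiple of $-\Delta-(n-2)-\eps^{-1}$. Thus an extra Jacobi field appears at
$\eps=1/(n+2)$, and the index exceeds one for all smaller $\eps$. The construction
needs $l\geq2$, in agreement with the value one found for $n=3$ in \cite{AMN2}. For
index computations in Berger spheres, see also Torralbo and Urbano \cite{TU}.
\end{remark}

\begin{remark}
All the arguments use the fact that the equators contain the great circles along
which \eqref{eq:killing} is constant. They do not decide whether the members of an
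arbitrary Zoll family of minimal hypersurfaces in $\RP^n$ minimize area in their
homology class, or whether the inequality of Theorem~\ref{thm:volume} holds for
such families.
\end{remark}

\end{document}
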